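\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Gm}{{\mathbb G}_{\rm m}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\CL}{{\mathcal L}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\x}{{\mathbf x}}
\newcommand{\kk}{{\mathbf k}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\isom}{\cong}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}

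\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Lemma}[Proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Proposition]{Remark}
\newtheorem{Example}[Proposition]{Example}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}
\title[Equations for $n$-congruent elliptic curves]
{Determinantal equations for families of $n$-congruent elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every odd $n \ge 5$ we give closed formulae for the twists $X_E(n)$
and $X_E^-(n)$ of Klein's model $X(n) \subset \PP^{(n-3)/2}$. Their
coefficients are integer polynomials in the coefficients of $E$. This
extends the formulae of Fisher for $n=9$ and $n=11$. Both are instances
of a rank condition that describes the elliptic curves $n$-congruent to
$E$ for every $n \ge 5$, every power of the Weil pairing and every base
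ring, including those in which $n$ is not invertible.
\end{abstract}

\maketitle

\section{Introduction}

An {\em $n$-congruence} between elliptic curves $E$ and $E'$ is an
isomorphism of group schemes $\phi : E[n] \to E'[n]$. It has
{\em power} $r$ if $e_n(\phi S,\phi T) = e_n(S,T)^r$, where $e_n$ is the
Weil pairing. Over a field of characteristic not dividing $n$, the
congruences of power $r$ with a fixed curve $E$ correspond to the
non-cuspidal points on a twist $X_E^r(n)$ of $X(n)$. For $r=1$ and $r=-1$
this twist is written $X_E(n)$ and $X_E^-(n)$.

Formulae for these curves in terms of the coefficients of $E$ have been
found one level at a time. For $n \le 5$ see Rubin and Silverberg \cite{RS}
and Fisher \cite{F2}. The case $n=7$ is due to Halberstadt and Kraus
\cite{HK} and to Poonen, Schaefer and Stoll \cite{PSS}. The main theorems
of Fisher's paper \cite{F1} give $X_E^{\pm}(9) \subset \PP^3$ and
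$X_E^{\pm}(11) \subset \PP^4$, in characteristic $0$ and for
$j(E) \ne 0,1728$. Chen \cite{C} later treated $n=8$, and Fisher \cite{F3}
treated $n=13$, where the equations run to several pages. There are also
birational models for the surfaces parametrising pairs of congruent curves
at some further levels, for instance $12$ and $17$; see \cite{Fr},
\cite{F4}. Studnia \cite{Stu} has studied the moduli problem abstractly
over a general base.

For a single $E$ and $n$ one can in principle twist a model of $X(n)$ by
Galois descent, working with the co-ordinates of the $n$-torsion points.
Our aim is instead to obtain formulae of the kind in \cite{F1} for all $n$
at once. They should lie in Klein's space $\PP^{(n-3)/2}$ and involve
nothing but the Weierstrass equation. We give such formulae for all odd
$n$ and all $j(E)$. When $n \ge 7$ is prime and the characteristic is $0$,
the ambient dimension is the least for which the automorphisms of the curve
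can act linearly, since $\PSL_2(\Z/n\Z)$ has no non-trivial projective
representation of degree less than $(n-1)/2$.

The method also gives the family of congruent curves, with the correct
quadratic twist at every point. It extends to all powers $r$ and to even
$n$. It does not use Galois descent, and it works over any ring. In
particular it applies at primes dividing $n$, even when $E$ is
supersingular there.

Several of the ingredients are classical. Klein's equations for $X(n)$,
recalled in \cite[Section 2]{F1}, say that the matrix $(a_{i+j}a_{i-j})$
has rank $2$. V\'elu \cite{V} proved that they define $X(n)$ for $n$ prime.
Such matrices, and the curves invariant under a Heisenberg group, are
studied in \cite{AR} and \cite{GP}. The invariant curves are used to
construct congruences in \cite{F2}. To write Klein's condition without a
basis for $E[n]$ we use the isogeny $(P,Q) \mapsto (P+Q,P-Q)$, which is the
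basis of Mumford's paper \cite{M1}. The rank $4$ in
Theorem~\ref{thm:reverse} is suggested by the addition formula for genus
$2$ theta functions, together with the correspondence of Frey and Kani
\cite{FK} between genus $2$ covers and congruences of power $-1$.

In Section~\ref{sec:modint} we recover a congruent curve from the quadrics
through one orbit of $E[n]$. In Section~\ref{sec:Y} we compute these
quadrics. The remaining points of our schemes, including the cusps, are
determined in Section~\ref{sec:X}. Section~\ref{sec:ex} contains two
examples.

\subsection{The modular curves}

Let $R$ be a ring and let $E/R$ be an elliptic curve with Weierstrass
equation
\[ y^2 + a_1xy + a_3y = x^3 + a_2x^2 + a_4x + a_6 \]
and origin $O$. Let $n \ge 5$ and let $r$ be coprime to $n$. We write
$Y_E^r(n)$ for the scheme whose points over an $R$-scheme $S$ are the
isomorphism classes of pairs $(E',\phi)$, with $E'/S$ an elliptic curve and
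$\phi : E[n]_S \to E'[n]$ a congruence of power $r$. Its existence is part
of Proposition~\ref{prop:hilb}. Over a field of characteristic not
dividing $n$ it is a twist of $Y(n)$, and $X_E^r(n)$ is its smooth
projective model.

We write $\CL(D)$ for $H^0(\OO(D))$, and $\PP(V)$ for the space of lines
in $V$. A {\em genus one normal curve} is a smooth geometrically connected
curve of genus one and degree $n$ spanning $\PP^{n-1}$. When $n$ is odd we
put $n=2m+1$.

\subsection{Statement of results}
\label{sec:stat}

Let $P=(x_1,y_1)$ and $Q=(x_2,y_2)$ be independent generic points on $E$,
and let $\la(P,Q) = (y_1-y_2)/(x_1-x_2)$. For pairs $w = (\alpha,\beta)$
and $w' = (\alpha',\beta')$ of functions on $E$ we put
\begin{align*}
\Gamma_w(P,Q) &= \alpha(P+Q) + \la(P,Q)\beta(P+Q), \\
\Psi(w,w') &= (x_1-x_2)^m \big( \Gamma_w(P,Q)\Gamma_{w'}(P,-Q)
      - (x_1-x_2)\beta(P+Q)\beta'(P-Q) \big).
\end{align*}

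Suppose first that $E$ is $y^2 = x^3+ax+b$. Put $z_{2k} = x^k$ and
$z_{2k+3} = x^ky$. For $i = 0,2,3,\ldots,m$ let $w_i = (z_i,0)$ if
$i \equiv m \pmod 2$, and $w_i = (0,z_i)$ otherwise. Let
$w_{m+1} = (z_{m+2},z_{m+1})$. We shall see that $\Psi(w_i,w_j)$ lies in
$\CL(nO) \otimes \CL(nO)$. If its coefficient of $y_1y_2$ is
$\sum c_{kl} x_1^k x_2^l$ then we set
\[ \Omega_{ij} = \sum_{k,l=0}^{m-1} c_{kl} u_k u_l . \]
Then $\Omega$ is an alternating matrix of size $m+1$, whose entries are
quadratic forms with coefficients in $\Z[a,b]$.

In the next two theorems $\PP^{m-1}$ is a linear subspace of a space
$\PP^{n-1}$ on which $E[n]$ acts, as explained below.

\begin{Theorem}
\label{thm:direct}
Let $n = 2m+1 \ge 5$, and let $E$ be the elliptic curve $y^2 = x^3+ax+b$
over a field of characteristic not dividing $2n$. Let $Z \subset \PP^{m-1}$
be the scheme defined by the $4 \times 4$ Pfaffians of $\Omega$. If $n$ is
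prime then $Z \isom X_E(n)$. In general $X_E(n)$ is the connected
component of $Z$ consisting of the points with trivial stabiliser in
$E[n]$.
\end{Theorem}

For $q(x) = u_0 + u_1x + \ldots + u_{m-1}x^{m-1}$ we define a symmetric
matrix $B$ of size $n+1$ by
\[ \sum_{i,j=0}^n B_{ij}s^it^j = J(s,t) \Res_x\big(A(s,t,x),q(x)\big), \]
where
\begin{align*}
A(s,t,x) &= (s-t)^2x^2 - 2\big((st+a)(s+t)+2b\big)x + (st-a)^2 - 4b(s+t),\\
J(s,t) &= s^3t^3 + a(st-a)(s^2+3st+t^2) \\
 & \qquad + b(s+t)(s^2+8st+t^2-2a) - a^3 - 8b^2.
\end{align*}

\begin{Theorem}
\label{thm:reverse}
Let $n$ and $E$ be as in Theorem~\ref{thm:direct}, and let
$Z \subset \PP^{m-1}$ be the scheme defined by $\rank B \le 4$. If $n$ is
prime then $Z \isom X^-_E(n)$. In general $X^-_E(n)$ is the connected
component of $Z$ consisting of the points with trivial stabiliser in
$E[n]$.
\end{Theorem}

We return to a general ring $R$. In each of the following cases we define
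an integer $g$, locally free modules $V$ and $U$ of ranks $n$ and $2^gn$,
and a linear map $\eta : V \otimes V \to U \otimes U$.

\smallskip

Case A: $n$ odd and $r=1$. Let $W$ be the module of pairs $(\alpha,\beta)$
in $\CL((m+2)O) \times \CL((m+1)O)$ such that $\alpha - (a_1+y/x)\beta$ has
a pole of order at most $m$ at $O$. We take $g=0$, $V = \CL(nO)^*$ and
$U = W^*$. The map $\eta$ is the transpose of $\Psi$.

\smallskip

Case B: $n$ and $r$ arbitrary. Let $G$ be a positive definite symmetric
$g \times g$ integer matrix of determinant $n$, whose $(1,1)$ cofactor is
congruent to $-r$ mod $n$. If $r=-1$ we may take $G = (n)$. By
Lemma~\ref{lem:G} we may always take $g \le 4$. On $E^g$ let
\[ D = \sum_{i} \Big(\sum_j G_{ij}\Big)\{P_i = O\}
       - \sum_{i<j} G_{ij}\{P_i - P_j = O\}, \]
which we abbreviate as $D = \sum_\ell c_\ell \{\ell(P)=O\}$. We take
$V = \CL(D)$ and $U = \CL(2D)$, and for $P,Q \in E^g$ we put
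\[ \eta(f \otimes h)(P,Q) = f(P+Q)\,h(P-Q)
     \prod_\ell \big(x(\ell(P)) - x(\ell(Q))\big)^{c_\ell}. \]

In both cases $E[n]$ acts on $\PP(V)$ through translations, and $[-1]$
induces an involution $\iota$ of $V$. We view $N(f) = \eta(f \otimes f)$,
locally on $\Spec R$, as a matrix of quadratic forms in $f$, with rows
indexed by the first factor. Put $\rho = 2^{g+1}$ and define the locally
closed subscheme
\[ \Sigma = \{ f \in \PP(V) : \rank N(f) = \rho \}. \]
If $\Pi \subset U$ is a direct summand of rank $\rho$ then we write $I_\Pi$
for the ideal generated by the quadrics in $h$ which say that the rows of
$N(h)$ lie in $\Pi$. For $f \in \Sigma$ let $\Pi_f$ be the row space of
$N(f)$, and let $C_f \subset \PP(V)$ be defined by $I_{\Pi_f}$. Let
$\Sigma^\circ$ be the set of $f \in \Sigma$ for which $C_f$ is a genus one
normal curve.

\begin{Theorem}
\label{thm:main}
Let $n \ge 5$, let $R$ be any ring, and write $Y = Y_E^r(n)$.
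\begin{enumerate}
\item The set $\Sigma^\circ$ is open in $\Sigma$. There is a morphism
$\Sigma^\circ \to Y$ making it a torsor under the universal elliptic curve.
The fibre through $f$ is $C_f$, the corresponding curve $E'$ is the
Jacobian of $C_f$, and $\phi$ is given by the action of $E[n]$ on $C_f$.
\item If $n$ is odd then $\iota$ has trace $\eps = \pm 1$, and
$V_- = (1-\eps\iota)V$ is a direct summand of rank $m$. We have
\[ Y \isom \Sigma^\circ \cap \PP(V_-), \]
and the universal elliptic curve is $C_f$ with origin $f$.
\item If $n$ is even then the fixed scheme of $\iota$ on $\Sigma^\circ$ is
an $E[2]$-torsor over $Y$. If moreover $G=(n)$ and $2 \in R^\times$ then
this scheme is the intersection of $\Sigma^\circ$ with
$\PP\langle 1,x,\ldots,x^{n/2}\rangle$.
\item In the Grassmannian of rank $\rho$ summands $\Pi \subset U$, consider
the subscheme on which $(\Sym V^*/I_\Pi)_d$ is locally free of rank $dn$
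for $d=2,3,4$. The map $f \mapsto \Pi_f$ identifies $Y$ with the open part
of this subscheme where $I_\Pi$ defines a genus one normal curve.
\end{enumerate}
\end{Theorem}

So for $n$ odd, $Y_E^r(n)$ is an open subscheme of
\[ Z = \{ f \in \PP(V_-) : \rank N(f) \le \rho \}. \]

\begin{Theorem}
\label{thm:boundary}
Let $n \ge 5$ be odd and let $R=K$ be a field.
\begin{enumerate}
\item If $n \in K^\times$ then the points of $Z$ with trivial stabiliser in
$E[n]$ form an open and closed subscheme isomorphic to $X_E^r(n)$. If $n$ is
prime then this is all of $Z$.
\item If $n$ is the characteristic of $K$ then $Z \setminus Y_E^r(n)$ is
finite. If $E$ is supersingular then it has at most one point.
\end{enumerate}
\end{Theorem}

\begin{Remark}
We do not determine the complement of $\Sigma^\circ$ when $n$ is even, nor
the complement of $Y_E^r(n)$ in $Z$ when $n$ is a composite multiple of the
characteristic. For $g>1$, bases for $\CL(D)$ and $\CL(2D)$ must be found
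by linear algebra. We make no claim about new congruences over $\Q$.
\end{Remark}

\subsection{Preliminaries on theta groups}

Let $M$ be a finite locally free commutative group scheme of order $d^2$.
A {\em theta group} over $M$ is a central extension $\GG$ of $M$ by $\Gm$
whose commutator pairing $e$ is perfect. A {\em standard representation} is
a representation of $\GG$ on a locally free module of rank $d$, with $\Gm$
acting by scalar multiplication. Let $\FF(\GG)$ be the module of functions
$F$ on $\GG$ with $F(c\gamma) = cF(\gamma)$ for $c \in \Gm$. The following
facts hold over any base; see \cite[Section 23]{M2} and
\cite[Chapters V and VI]{MB}.

\begin{itemize}
\item[(T1)] If $V$ is standard then taking matrix coefficients gives an
isomorphism $V^* \otimes V \isom \FF(\GG)$. The representation $V$ is unique
up to tensoring with a line bundle, and its endomorphisms are scalars. Over
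a field, if $\GG$ acts trivially on $V_0$ then the subrepresentations of
$V \otimes V_0$ are the $V \otimes V_1$ with $V_1 \subset V_0$.
\item[(T2)] Two theta groups with the same $(M,e)$ are isomorphic as
extensions, locally for the fppf topology. Any two isomorphisms differ by
conjugation by a section of $M$.
\item[(T3)] If $L$ is a relatively ample line bundle on an abelian scheme
then the automorphisms of $L$ covering translations form a theta group
$\GG(L)$ over the kernel $K(L)$ of the polarisation. The modules $H^0(L)$
and $H^0(L)^*$ are standard for $\GG(L)$ and $\GG(L^{-1})$. The pairing
$e^L$ depends only on the polarisation, is multiplicative in $L$, and
commutes with pullback by homomorphisms. If $L$ has degree $n$ on an
elliptic curve then $e^L=e_n$.
\end{itemize}
The last statement fixes a sign convention for $e_n$, which has no effect
on $Y_E^r(n)$. Notice that $M$ acts faithfully on $\PP(V)$, and that over a
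field every non-empty $M$-stable subscheme spans $\PP(V)$.

\subsection{Introductory example: the case $n=7$}
\label{sec:n=7}

Here $w_0 = (0,1)$, $w_2 = (0,x)$, $w_3 = (y,0)$ and $w_4 = (xy,x^2)$. The
addition law gives
\begin{align*}
\Omega_{02} &= 6u_1^2 + 2au_0^2, &
\Omega_{34} &= u_2^2 + 4bu_0u_1 - a^2u_0^2, \\
\Omega_{03} &= -2u_0u_2 - 4u_1^2 - 2au_0^2, &
\Omega_{24} &= -u_2^2 + 2au_1^2 + 8bu_0u_1 - a^2u_0^2, \\
\Omega_{04} &= -2u_1u_2 - 6au_0u_1 - 8bu_0^2, &
\Omega_{23} &= -2u_1u_2 + 2au_0u_1 + 4bu_0^2.
\end{align*}
Substituting $(u_0,u_1,u_2) = (z,x,-2y-az)$, the Pfaffian
$\Omega_{02}\Omega_{34} - \Omega_{03}\Omega_{24} + \Omega_{04}\Omega_{23}$
becomes $8$ times
\begin{equation}
\label{HKquartic}
\begin{aligned}
ax^4 &+ 7bx^3z + 3x^2y^2 - 3a^2x^2z^2 - 6bxyz^2 \\
 &- 5abxz^3 + 2y^3z + 3ay^2z^2 + 2a^2yz^3 - 4b^2z^4.
\end{aligned}
\end{equation}
This is exactly the quartic of Halberstadt and Kraus.

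\section{Modular interpretation}
\label{sec:modint}

In this section the base is Noetherian, $\GG$ is a theta group over a group
scheme $M$ of order $n^2$ with $n \ge 5$, and $V$ is a standard
representation.

\subsection{Invariant curves}

Let $Y$ be the locally closed subscheme of the Hilbert scheme of $\PP(V)$
that parametrises $M$-stable genus one normal curves. Let $\CC \to Y$ be the
universal curve. Over $\C$ the next result is well known; compare
\cite[Proposition 1.3.1]{GP}.

\begin{Proposition}
\label{prop:hilb}
The group $M$ acts freely on $\CC$ by translations. Taking Jacobians
identifies $Y$ with the functor of isomorphism classes of pairs
$(E',\phi)$, where $\phi : M \isom E'[n]$ and
$e_n(\phi s,\phi t) = e(s,t)^{-1}$.
\end{Proposition}

\begin{proof}
Let $C \in Y(S)$ have Jacobian $E'$. Since $V^* = H^0(\OO_C(1))$, the action
of $M$ on $C$ is faithful. We claim that $M \to \Aut(E')$ is trivial. As
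$\Aut(E')$ is unramified we may check this over an algebraically closed
field. The image is commutative, and so has order at most $6$. If it
contains $\zeta \ne 1$ then the kernel consists of translations by points
of $\ker(1-\zeta)$, and so has order at most $4$. This gives $n^2 \le 24$,
which is false.

So $M$ acts through a closed immersion $\phi : M \to E'$. It preserves the
class of $\OO_C(1)$, and so comparing orders gives $\phi : M \isom E'[n]$.
The action of $\GG$ on the tautological bundle identifies $\GG$ with the
theta group of $\OO_C(-1)$. This gives the relation between the pairings.

Conversely let $(E',\phi)$ be given. By (T2) there is, fppf locally, an
isomorphism $\GG \isom \GG(\OO_{E'}(-nO))$ above $\phi$. By (T1) and (T3) it
identifies $\PP(H^0(\OO_{E'}(nO))^*)$ with $\PP(V)$, and so embeds $E'$ as an
$M$-stable curve. Another choice changes the embedding by a section of $M$.
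The image is therefore independent of the choice, and descends to $S$.
Every $C \in Y(S)$ locally has a section $o$ with
$\OO_C(1) \isom \OO_C(no)$, so the two constructions are locally inverse to
each other. Finally the pairs $(E',\phi)$ have no automorphisms, by
\cite[Corollary 2.7.2]{KM}. Their isomorphism classes therefore form an fppf
sheaf, and the constructions are inverse globally.
\end{proof}

\subsection{The quadrics through an orbit}

Let $C_0$ be a geometrically integral curve of arithmetic genus one and
degree $n$ spanning $\PP^{n-1}$. It is projectively normal and its ideal is
generated by quadrics \cite{Fu}. Since $H^1(\OO_{C_0}(1))=0$ the ideal is
$3$-regular. So the syzygies between the quadrics are generated in degree
at most $4$.

\begin{Lemma}
\label{lem:flat}
Let $R$ be a Noetherian local ring with residue field $k$. Let
$I \subset R[X] = R[X_1,\ldots,X_n]$ be generated by quadrics, and suppose
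that its image in $k[X]$ is the ideal of a curve $C_0$ as above. Then
$R[X]/I$ is flat over $R$ in either of the following cases.
\begin{enumerate}
\item $(R[X]/I)_d$ is free for $d \le 4$.
\item $I$ vanishes on a finite flat $R$-scheme $F \to \PP^{n-1}$ whose
closed fibre is a divisor of degree greater than $4n$ in the smooth locus
of $C_0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The graded module $\Tor_1^R(R[X]/I,k)$ is the quotient of the module of
syzygies of $C_0$ by those that lift to $R$. It is therefore generated in
degree at most $4$. By hypothesis it vanishes in these degrees, so it is
zero.

(ii) Let $d \le 4$. The map from $(R[X]/I)_d$ to the free module
$H^0(F,\OO(d))$ is injective modulo the maximal ideal, because a non-zero
section of $\OO_{C_0}(d)$ has at most $dn$ zeros. It is therefore split
injective, and (i) applies.
\end{proof}

For $f \in \PP(V)$, pulling back by the orbit map $M \to \PP(V)$ gives a map
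\[ \res_f : \Sym^2 V^* \to H^0(M,\OO(2)) \]
to a locally free module of rank $n^2$. Let $\Sigma'$ be the locally closed
subscheme on which $\res_f$ has rank $2n$. For $f \in \Sigma'$ let $C'_f$ be
the scheme defined by $\ker(\res_f)$.

\begin{Proposition}
\label{prop:open}
The projection $\CC \to \PP(V)$ is an open immersion into $\Sigma'$. Its
image is the set of $f$ for which $C'_f$ is a genus one normal curve, and
the fibre of $\CC \to Y$ through $f$ is $C'_f$.
\end{Proposition}

\begin{proof}
Let $(C,f) \in \CC(S)$. The orbit of $f$ is a relative divisor of degree
$n^2 > 2n$ on $C$. So $\res_f$ is the surjection onto $H^0(\OO_C(2))$, which
has rank $2n$, followed by a map injective on every fibre. Hence
$f \in \Sigma'(S)$ and $C'_f = C$. In particular $\CC \to \Sigma'$ is a
monomorphism.

Now let $R$ be the local ring of $\Sigma'$ at a point where $C'_f$ is a genus
one normal curve $C_0$, and let $f \in \Sigma'(R)$ be the tautological point.
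The scheme $C'_f$ is $M$-stable and contains the orbit of $f$. The reduction
of $\ker(\res_f)$ has codimension $2n$, so it consists of all the quadrics
through $C_0$. By Proposition~\ref{prop:hilb} the closed fibre of the orbit
is a divisor of degree $n^2 > 4n$ on $C_0$. Lemma~\ref{lem:flat}(ii) shows
that $C'_f$ is flat over $R$. It is therefore a family of genus one normal
curves, and $(C'_f,f) \in \CC(R)$. So $\CC \to \Sigma'$ has a section over a
neighbourhood of the given point. A monomorphism with a section is an
isomorphism.
\end{proof}

\section{Equations for $Y_E^r(n)$}
\label{sec:Y}

By base change it suffices to prove Theorem~\ref{thm:main} over the ring
$R_0 = \Z[a_1,\ldots,a_6,\Delta^{-1}]$, and we work over $R_0$ in this
section. We first establish the following in Cases A and B.

\begin{Proposition}
\label{prop:eta}
The module $V$ is standard for a theta group $\GG$ over $M=E[n]$ with
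pairing $e_n^{-r}$. The module $U$ is standard for a theta group $\GG'$ over
a group containing $M$ with index $4^g$. Moreover
\begin{enumerate}
\item for each $\gamma \in \GG$ there is a unique $\gamma' \in \GG'$, above
the same point of $M$, with
$\eta \circ (\gamma \otimes \gamma) = (\gamma' \otimes 1) \circ \eta$;
\item on no geometric fibre is the image of $\eta$ contained in
$U \otimes U_1$ for a proper subspace $U_1$ of $U$.
\end{enumerate}
\end{Proposition}

\subsection{Formulae in Case B}

\begin{Lemma}
\label{lem:G}
For any coprime integers $n>0$ and $k_0$ there is a positive definite
symmetric integer matrix of size at most $4$, with determinant $n$ and with
$(1,1)$ cofactor congruent to $k_0$ mod $n$.
\end{Lemma}

\begin{proof}
Suppose $G'$ is positive definite with determinant $k$ and $(1,1)$ cofactor
$k' \equiv -n \pmod k$. Bordering $G'$ by a first row and column
$((n+k')/k,1,0,\ldots,0)$ gives a positive definite matrix with determinant
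$n$ and cofactor $k$.

If $n$ is odd we choose $k>0$ with $k \equiv k_0 \pmod n$ and
$k \equiv 1 \pmod 4$. By Dirichlet's theorem there is an odd prime
$k' \equiv -n \pmod k$ with $(-1/k') = (-n/k)$. Quadratic reciprocity gives
$(-k/k')=1$, so $k = ck'-d^2$ for some integers $c$ and $d$. We border
$\left(\begin{smallmatrix} c & d \\ d & k' \end{smallmatrix}\right)$. If $n$
is even then any positive $k \equiv k_0 \pmod n$ is odd, and we border the
$3 \times 3$ matrix just constructed for the pair $(k,-n)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:eta} in Case B]
The polarisation of $L = \OO(D)$ is given by the matrix $G$. So $L$ is ample
and $K(L) = \ker(G : E^g \to E^g)$ has order $n^2$. Let $\kk$ be the first
column of the adjugate of $G$, with first entry $k \equiv -r \pmod n$. Then
$G\kk = (n,0,\ldots,0)^T$, and so $T \mapsto \kk T$ is an isomorphism
$E[n] \isom K(L)$. The pullback of $L$ by $\kk : E \to E^g$ has degree
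$\kk^TG\kk = nk$. By (T3) the pairing $e^L$ corresponds to
$e_n^k = e_n^{-r}$. We take $\GG = \GG(L)$ and $\GG' = \GG(L^2)$.

Let $\xi(P,Q) = (P+Q,P-Q)$. The product in the definition of $\eta$ gives an
isomorphism $\xi^*(L \boxtimes L) \isom L^2 \boxtimes L^2$, and then
$\eta = \xi^*$. If $\gamma$ lies above $t$ then $\gamma \otimes \gamma$ covers
translation by $(t,t) = \xi(t,0)$. It pulls back to an automorphism of
$L^2 \boxtimes L^2$ covering translation by $(t,0)$. This proves (i).

If $t \in K(L^2)$ then $\xi(t,t) = (2t,0)$ lies in $K(L \boxtimes L)$. So the
image of $\eta$ is stable under the diagonal action of $\GG'$. On a geometric
fibre, the least $U_1$ with $\eta(V \otimes V) \subset U \otimes U_1$ is
therefore a non-zero subrepresentation of $U$. By (T1) it is $U$.
\end{proof}

\subsection{Formulae in Case A}

On $E^2$ let
\[ D = \{P=O\} + \{Q=O\} + m\{P+Q=O\}. \]
Its polarisation has matrix
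$\left(\begin{smallmatrix} m+1 & m \\ m & m+1 \end{smallmatrix}\right)$.
So $\CL(D)$ has rank $n$, and $K(\OO(D))$ consists of the $(T,T)$ with
$T \in E[n]$. The function $\la$ has simple poles on the three components of
$D$, and no others. It is also the slope of the line through $P$ and $-P-Q$.
From this we see that $\la + a_1 + (y/x)(P+Q)$ vanishes on $\{P+Q=O\}$. Hence
$w \mapsto \Gamma_w$ maps $W$ to $\CL(D)$. The module $W$ is free of rank
$(m+1)+m$, and the map is injective on every fibre. So $W \isom \CL(D)$ is
a standard representation of $\GG(\OO(D))$.

Proposition~\ref{prop:eta} in Case A follows from the next lemma by taking
transposes, with $\GG = \GG(\OO(-nO))$ and $\GG' = \GG(\OO(-D))$.

\begin{Lemma}
\label{lem:psi}
The map $\Psi$ is an isomorphism $W \otimes W \to \CL(nO) \otimes \CL(nO)$. Up
to scalars, it carries the action of $(T,T') \in E[n]^2$ on the source to
the action of $(T+T',T-T')$ on the target.
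\end{Lemma}

\begin{proof}
We first embed $R_0$ in $\C$ and work over $\C$. Completing the square and
cube in the Weierstrass equation changes $\la$ by a constant, which may be
absorbed in $\alpha$ without altering $\Gamma_w$ or $\Psi$. So we may assume
$(x,y) = (\wp,\wp'/2)$. In terms of the Weierstrass functions $\sigma$ and
$\zeta$ we have $\la(P,Q) = \zeta(P+Q)-\zeta(P)-\zeta(Q)$. Put $P=u+v$,
$Q=u-v$ and $\x(u) = \sigma(u)^2(1,\wp(u))$. Then
\begin{equation}
\label{sigma}
\det(\x(u),\x(v)) = \sigma(P)\sigma(Q).
\end{equation}
For $w = (\alpha,\beta) \in W$ let
\[ \varphi_w(u) = \sigma(2u)^m \Big( \alpha(2u)
   + \beta(2u)\big(\zeta(2u) - \tfrac{d}{du}\big) \Big) \x(u). \]
We apply these differential operators to~\eqref{sigma}. Using
$\partial_u \la(P,-Q) = x_1-x_2$ and
$\sigma(P+Q)\sigma(P-Q) = -\sigma(P)^2\sigma(Q)^2(x_1-x_2)$ we obtain
\begin{align}
\label{det1}
\det(\varphi_w(u),\x(v)) &= \sigma(P)\sigma(Q)\sigma(P+Q)^m\,\Gamma_w(P,Q),\\
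\label{det2}
\det(\varphi_w(u),\varphi_{w'}(v)) &= (-1)^m\sigma(P)^n\sigma(Q)^n\,\Psi(w,w').
\end{align}
Since $\Gamma_w \in \CL(D)$, the function~\eqref{det1} is entire. So
$\varphi_w$ is entire, and~\eqref{det2} shows that
$\Psi(w,w') \in \CL(nO) \otimes \CL(nO)$.

An element of $\GG(\OO(D))$ above $(T,T)$ acts on the theta
functions~\eqref{det1} by translating $u$ by a lift of $T$, and multiplying by
some $\exp(c_0+c_1u+c_2v)$. These functions are all even in $v$, so $c_2=0$.
The element therefore acts on the $\varphi_w$ by the same translation and
multiplier. So a pair of such elements acts on the functions~\eqref{det2} by
translating $(P,Q)$ by a lift of $(T+T',T-T')$, and multiplying by a fixed
nowhere vanishing function. This proves the equivariance over $\C$.

We return to $R_0$. The function $\Psi(w,w')$ is regular where $P$, $Q$ and
$P \pm Q$ are non-zero, and this open set is dense in every fibre. By
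normality it lies in $\CL(nO) \otimes \CL(nO)$ over $R_0$. Taking
$w=w'=(1,0)$ gives $(x_1-x_2)^m$, so $\Psi$ is non-zero on every fibre.
Equivariance up to scalars is therefore a closed condition on $E[n]^2$. This
scheme is flat over $R_0$ and the condition holds on its generic fibre, so
it holds identically. On each geometric fibre $W \otimes W$ is irreducible by
(T1). So $\Psi$ is injective on each fibre, and hence is an isomorphism.
\end{proof}

\subsection{Comparing ranks}

\begin{Proposition}
\label{prop:rank}
We have $\Sigma = \Sigma'$ as schemes, and for $f \in \Sigma$ the quadrics in
$I_{\Pi_f}$ are those in $\ker(\res_f)$. Over a field,
$\rank(\res_f) = 2^{-g}n \rank N(f)$ for all $f \in \PP(V)$.
\end{Proposition}

\begin{proof}
Let $\HH \subset \GG'$ be the inverse image of $M$. The map
$\gamma \mapsto \gamma'$ identifies $\HH$ with $\GG/\mu_2$. So $\HH$ acts on
$V \otimes V$, and $\eta$ is equivariant when $\GG'$ acts on the first factor
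of $U \otimes U$. Over any base ring, let $f$ generate a line in $V$. The
matrix coefficient map
\[ c_f : (V \otimes V)^* \to \FF(\HH); \quad
   \ell \mapsto \big(\gamma \mapsto \ell(\gamma(f \otimes f))\big) \]
is the composite of $\res_f$ with the surjection
$(V \otimes V)^* \to \Sym^2 V^*$.

Write $\Ind$ for induction from $\HH$ to $\GG'$. The quotient $\GG'/\HH$ is
finite locally free of degree $4^g$. For a representation $F$ of $\HH$, the
module $\Ind F$ consists of the sections of a sheaf on $\GG'/\HH$ whose
pullback to $\GG'$ is $\OO_{\GG'} \otimes F$; see \cite[I.5]{J}. It follows
that $\Ind$ is exact and commutes with base change, and that the evaluation
map $\Ind F \to F$ is surjective. It also follows that $F$ is locally free of
rank $d$ if and only if $\Ind F$ is locally free of rank $4^gd$.

By Frobenius reciprocity, $\eta^T$ factors through a $\GG'$-equivariant map
\[ \theta : U^* \otimes U^* \to \Ind\,(V \otimes V)^*. \]
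On a geometric fibre its kernel is $U^* \otimes F$ for some $F \subset U^*$,
by (T1). This kernel annihilates the image of $\eta$, so $F=0$ by
Proposition~\ref{prop:eta}(ii). Both sides have rank $4^gn^2$, so $\theta$ is
an isomorphism.

Now $\Ind \FF(\HH) = \FF(\GG')$, and $\Ind(c_f) \circ \theta$ is the matrix
coefficient map of the vector $N(f) \in U \otimes U$. Under the isomorphism
$\FF(\GG') \isom U^* \otimes U$ in (T1) it becomes
\[ 1 \otimes N(f) : U^* \otimes U^* \to U^* \otimes U. \]
Hence $\Ind(\coker \res_f) \isom U^* \otimes \coker N(f)$. This gives the
formula over a field. It also shows that $\coker \res_f$ is locally free of
rank $n^2-2n$ if and only if $\coker N(f)$ is locally free of rank
$2^gn-\rho$. So $\Sigma = \Sigma'$. For $f \in \Sigma$ the map $\theta$
identifies $U^* \otimes \Pi_f^\perp$ with $\Ind(\ker c_f)$. Evaluating gives
$\eta^T(U^* \otimes \Pi_f^\perp) = \ker c_f$, which is the statement about
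quadrics.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Propositions~\ref{prop:hilb} and~\ref{prop:eta} identify $Y_E^r(n)$ with
the scheme $Y$ in Section~\ref{sec:modint}. Propositions~\ref{prop:open}
and~\ref{prop:rank} then give $\Sigma^\circ = \CC$.

(ii) The involution $\iota$ acts on $M$ as $-1$. So if $C$ corresponds to
$(E',\phi)$ then $\iota(C)$ corresponds to the isomorphic pair $(E',-\phi)$.
Hence $\iota(C)=C$. The induced automorphism of $E'$ is $-1$ on $E'[n]$, and
so is $-1$. This much holds for all $n$.

The points $o$ of $C$ with $\OO_C(no) \isom \OO_C(1)$, locally on the base,
form an $\iota$-stable $E'[n]$-torsor. Since $n$ is odd exactly one section
of this torsor is fixed by $\iota$. Taking it as origin we locally identify
$V^*$ with $\CL(no)$, and $\iota^T$ with $c[-1]^*$ where $c^2=1$. The trace of
$[-1]^*$ on $\CL(no)$ is $1$, so $c$ is the trace $\eps$ of $\iota$. This
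trace is an integer, as $R_0$ is a domain of characteristic $0$.

The map $Y \to \Spec R_0$ is surjective, since over an algebraically closed
field $E$ admits an isogeny of degree congruent to $r$ mod $n$. In particular
$\eps = \pm 1$. In Weierstrass co-ordinates $x',y'$ on $C$, the map
$1-\eps\iota^T$ sends $p(x')+y'q(x')$ to $(2y'+a'_1x'+a'_3)q(x')$. It has rank
$m$ on every fibre. Since $R_0$ is reduced, $V_-$ is a direct summand of rank
$m$. The linear forms vanishing on $V_-$ restrict to the span of
$1,x',\ldots,x'^m$ in $\CL(no)$. The common zero scheme of these sections is
$o$. So $\CC \cap \PP(V_-)$ is a section of $\CC \to Y$, as required.

(iii) Since $\iota$ induces $-1$ on $E'$, its fixed scheme on $C$ is a torsor
under $E'[2]$, and $\phi$ identifies this group with $E[2]$. Suppose $G=(n)$
and $2$ is invertible. If on a geometric fibre $j$ of the four fixed points
lie in the $(-1)$-eigenspace of $V$, then the invariant sections of
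$\OO_C(1)$ come from a line bundle of degree $(n-j)/2$ on
$C/\iota \isom \PP^1$. They form a space of dimension $n/2+1$, so $j=0$.

(iv) If $f$ and $h$ are sections of $C \in Y(S)$ then $\Pi_h \subset \Pi_f$,
and so $\Pi_h = \Pi_f$. We thus obtain a map from $Y$ to the Grassmannian. By
Proposition~\ref{prop:rank} the ideal $I_{\Pi_f}$ is that of $C$. So the map
is a monomorphism into the stated subscheme.

Conversely let $\Pi$ be a point of that subscheme over a Noetherian local
ring, such that $I_\Pi$ defines a genus one normal curve on the closed fibre.
The condition for $d=2$ shows that $I_\Pi$ reduces to the full ideal of this
curve. By Lemma~\ref{lem:flat}(i) it defines a flat family $C$, which is
$M$-stable by Proposition~\ref{prop:eta}(i). A local section $f$ of $C$ has
$\Pi_f \subset \Pi$, and so $\Pi_f=\Pi$. We conclude as in the proof of
Proposition~\ref{prop:open}.
\end{proof}

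\section{Equations for $X_E^r(n)$}
\label{sec:X}

We now prove Theorem~\ref{thm:boundary}. We may take $K$ algebraically
closed, and we write $Y = Y_E^r(n) \subset Z$.

\subsection{Klein's equations}

Suppose that $n \in K^\times$, or that $n$ is the characteristic and $E$ is
ordinary. If $n=5$ then $Y$ is an infinite subscheme of $\PP(V_-) = \PP^1$.
So $Z = \PP^1$ is the smooth projective model of $Y$. If $n$ is any prime
invertible in $K$ then all points of $\PP(V_-)$ have trivial stabiliser, as
we see below. We may therefore assume $n \ge 7$.

We have $M \isom \mu_n \times \Z/n\Z$. By (T1) and (T2) there are
co-ordinates $X_j$ on $\PP(V)$, indexed by $\Z/n\Z$, for which
$\zeta \in \mu_n$ multiplies $X_j$ by $\zeta^j$, and $\Z/n\Z$ shifts the
indices. Since $n$ is odd, we can arrange by an element of $M$ that $\iota$
is $X_j \mapsto X_{-j}$. Then $V_-$ consists of the $a=(a_j)$ with $a_0=0$ and
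$a_{-j}=-a_j$. It contains none of the co-ordinate vectors $\delta_j$, which
are the fixed points of $\mu_n$. If $n$ is a prime invertible in $K$ then any
subgroup of order $n$ may play the role of $\mu_n$, and this proves the claim
about stabilisers.

The map $\res_a$ sends $X_{i+j}X_{i-j}$ to the function
$(\zeta,l) \mapsto \zeta^{2i}a_{i+l+j}a_{i+l-j}$. So its cokernel is the sum
of $n$ copies of the cokernel of the matrix $(a_{i+j}a_{i-j})$. For
$a \in \PP(V_-)$ this matrix is alternating and non-zero, and so has rank at
least $2$. By Proposition~\ref{prop:rank} the scheme $Z$ is defined by
Klein's equations
\begin{equation}
\label{klein}
\rank\,(a_{i+j}a_{i-j}) \le 2.
\end{equation}
For $n$ prime the results of this subsection go back to V\'elu \cite{V}. We
give an argument that covers composite $n$.

When $n \in K^\times$ let $\NN \isom \SL_2(\Z/n\Z)$ be the group of
automorphisms of $\PP(V)$ that normalise $M$ and commute with $\iota$. It
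preserves $Z$ and acts on $Y \isom Y(n)$ in the usual way. A {\em cusp point}
is a point in the $\NN$-orbit of $\delta_1-\delta_{-1}$. Cusp points lie on $Z$
and have trivial stabiliser in $M$. They do not lie on $Y$. Indeed if
$a \in Y$ then the divisor of $X_0$ on $C_a$ is the $\mu_n$-orbit of $a$, so
that $a_j \ne 0$ for all $j \ne 0$.

\begin{Lemma}
\label{lem:support}
Let $a \in Z(K)$, let $T = \{j : a_j \ne 0\}$ and let $H = \{h : T+h=T\}$.
\begin{enumerate}
\item Either $T = (s+H) \cup (-s+H)$ for some $s$, or $T \cup H$ is a subgroup
in which $H$ has index at least $5$.
\item For $h \in H$ and $s,s+d \in T$, the ratio
$\chi_h(d) = a_{s+d+h}a_s/(a_{s+d}a_{s+h})$ is independent of $s$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By~\eqref{klein} there are $v_i \in K^2$ with
$a_{i+j}a_{i-j} = \det(v_i,v_j)$. In particular $a_i^2 = \det(v_i,v_0)$. If
$a_h=0$ and $v_h \ne 0$ then $v_h = cv_0$ with $c \ne 0$. So
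$a_{i+h}a_{i-h} = ca_i^2$ for all $i$, and $h \in H$. Now let $s,t \in T$, and
put $i=(s+t)/2$ and $j=(s-t)/2$. Then $\det(v_i,v_j) \ne 0$, and so
$i \in T \cup H$.

(i) Let $\bar{T}$ be the image of $T$ mod $H$. It is symmetric, does not
contain $0$, and satisfies $|\bar{T}+\bar{T}| \le |\bar{T}|+1$. Kneser's
theorem \cite[Theorem 5.5]{TV} states that
$|\bar{T}+\bar{T}| \ge 2|\bar{T}+F|-|F|$, where $F$ is the stabiliser of
$\bar{T}+\bar{T}$. If $\bar{T}$ meets at least two cosets of $F$ then this
forces $F=0$, and then $|\bar{T}|=2$. Otherwise $\bar{T} \subset F$, since
$\bar{T}$ is symmetric and $n$ is odd. Then $\bar{T}+\bar{T}=F$, and so
$\bar{T} = F \setminus \{0\}$. If $|F|=3$ then we are again in the first case.

(ii) We have $\det(v_{i+h},v_i) = a_{2i+h}a_h = 0$, so $v_{i+h} = c_iv_i$ for
some $c_i$. Pairing with $v_j$ gives $a_{s+h}a_{t+h} = c_ia_sa_t$. So
$a_{s+h}a_{t+h}/(a_sa_t)$ depends only on $s+t$. We apply this to the pairs
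$(s+d,t)$ and $(s,t+d)$.
\end{proof}

\begin{Lemma}
\label{lem:ward}
Let $a \in Z(K)$ with $a_j \ne 0$ for all $j \ne 0$. Then either $a \in Y$, or
$n \in K^\times$ and $a$ is a cusp point, or $n$ is the characteristic and $a$
is the point with co-ordinates $a_j=j$.
\end{Lemma}

\begin{proof}
The Pfaffians in~\eqref{klein} say that $(a_j)_{j \in \Z}$ is an elliptic
divisibility sequence, or rank one elliptic net. It has $a_1a_2a_3 \ne 0$. By
Ward's theorem \cite{W}, in the form valid over any field
\cite[Main Theorem]{Sta}, there is a Weierstrass cubic $E_0$ and a smooth point
$P_0$ on it, such that $a_j$ is the $j$th division polynomial at $P_0$, up to a
factor $cd^{j^2}$. So $P_0$ has order $n$, and there are non-zero constants
$c_j$ with
\begin{equation}
\label{eds}
a_{i+j}a_{i-j} = c_j a_i^2 \big(x(jP_0)-x(iP_0)\big)
\quad \text{ for all } i,j \ne 0 .
\end{equation}

We find a point $a'$ of one of the three listed types that
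satisfies~\eqref{eds} with possibly different constants. If $E_0$ is nodal
then $n \in K^\times$, and $P_0$ corresponds to $\zeta^2 \in \Gm$ for some
primitive $n$th root of unity $\zeta$. We take the cusp point
$a'_j = \zeta^j-\zeta^{-j}$. If $E_0$ is cuspidal then $n$ is the
characteristic, and we take $a'_j=j$. If $E_0$ is smooth then we put
$E' = E_0/\langle P_0 \rangle$. We choose $\phi$, with the required effect on
the pairings, so that the dual isogeny $E' \to E_0$ kills $\phi(\mu_n)$ and
sends the image of $1 \in \Z/n\Z$ to $P_0$. Let $a' \in Y$ correspond to
$(E',\phi)$. The function $X_jX_{-j}/X_0^2$ on $C_{a'}$ descends to $E_0$, with
divisor $(jP_0)+(-jP_0)-2(O)$. Evaluating at $iP_0$ gives~\eqref{eds}.

The ratios $b_i = a'_i/a_i$ satisfy $b_{-i}=b_i$, and
$b_{i+j}b_{i-j} = d_jb_i^2$ for some constants $d_j$ whenever $i$, $j$ and
$i \pm j$ are non-zero. Taking $j=1$ shows that $b_i$ is proportional to
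$d_1^{\,i(i-n)/2}$ for $0<i<n$. Taking $j=2$ and $i=1,3$ gives
$d_1^{4-n} = d_2 = d_1^4$. So $d_1^n=1$. If $n$ is the characteristic then
$a=a'$. Otherwise $a$ and $a'$ differ by a diagonal element of $\NN$.
\end{proof}

If $n$ is the characteristic then $H=0$ in Lemma~\ref{lem:support}. The two
lemmas show that the only possible points of $Z \setminus Y$ are the
$\delta_s-\delta_{-s}$ and the point $a_j=j$. This proves
Theorem~\ref{thm:boundary}(ii) for ordinary $E$.

\begin{proof}[Proof of Theorem~\ref{thm:boundary}(i)]
Let $Z^* \subset Z$ be the open set of points with trivial stabiliser. We first
show that every $a \in Z^*$ lies on $Y$ or is a cusp point.

Suppose that $F = T \cup H$ is a subgroup and $[F:H] \ge 5$. For any
$d,d' \in F$ there is an $s$ such that $s$, $s+d$ and $s+d+d'$ lie in $T$. So
$\chi_h$ is a character of $F$, which we extend to $\Z/n\Z$. Then
$a_{j+h} = c\chi_h(j)a_j$ for some $c$ and all $j$. Since $a$ has trivial
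stabiliser, $H=0$. The characters trivial on $F$ also fix $a$, so $F=\Z/n\Z$.
Now Lemma~\ref{lem:ward} applies.

Otherwise $a = a^+ + a^-$, with $a^\pm$ supported on $\pm s+H$. For $h \in H$
the restriction of $\chi_h$ to $H$ is a character. If $\chi$ is any extension
of it to $\Z/n\Z$ then $a^\pm_{j+h} = c^\pm\chi(j)a^\pm_j$ for some constants
$c^\pm$. There are $n$ pairs $(h,\chi)$. So the subgroup of $M$ fixing both
points $a^\pm$ has order at least $n$. The ratio of the two eigenvalues is a
character of this subgroup whose kernel fixes $a$. The subgroup is therefore
cyclic of order $n$, and an element of $\NN$ moves it to $\mu_n$. Then $a$
becomes $\delta_s-\delta_{-s}$ for some $s$, which must be a unit. So $a$ is a
cusp point.

Next we study $Z$ near $\delta_1-\delta_{-1}$. Among the Pfaffians
in~\eqref{klein} are
\[ a_1^3a_{2j+1} - a_{j+2}a_j^3 + a_{j-1}a_{j+1}^3. \]
They show that $a_k$ vanishes on the tangent space unless $k = \pm1,\pm3$. So
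the tangent space has dimension at most $1$. On the other hand consider the
power series
\[ a_j(q) = \sum_{l \text{ odd},\ l \equiv j \bmod n}
     (-1)^{(l-1)/2}q^{(l^2-1)/8} \in \Z[[q]]. \]
Up to a factor $cd^{j^2}$, the series $a_{2j}(q)$ is the value of Jacobi's odd
theta function at $j$ times a fixed point. So~\eqref{klein} holds by
Weierstrass's three term identity. We obtain a non-constant $K[[q]]$-point of
$Z$ through $\delta_1-\delta_{-1}$. Hence $Z$ is a smooth curve at each cusp
point, and the cusp points lie in the closure of $Y$.

Thus $Z^*$ is a smooth curve in which $Y$ is dense. The inclusion of $Y$
extends to an $\NN$-equivariant morphism $X_E^r(n) \to Z$, whose image contains
the cusp points. Since $\NN$ acts transitively on the cusps of $X_E^r(n)$, the
image is exactly $Z^*$. So $Z^*$ is closed, and is the smooth projective model
of $Y$.
\end{proof}

\subsection{The supersingular case}

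Let $n=p$ be the characteristic and let $E$ be supersingular. Then
$M = \Spec K[t]/(t^{p^2})$, where we choose $t$ so that $[-1]^*t=-t$. Let
$\tau(t) = \gamma\iota\gamma^{-1}\iota$, where $\gamma \in \GG$ is any lift of
half the point $t$. Then $\tau : M \to \GG$ is a section, and
$\iota\tau(t)\iota = \tau(-t)$.

Let $a \in Z(K)$. By (T1) the map sending $\ell \in V^*$ to
$F_\ell(t) = \ell(\tau(t)a)$ is injective. Let $\Lambda$ be the set of orders of
vanishing of the non-zero $F_\ell$. It has $p$ elements. We identify the integer
$i+pj$, where $0 \le i,j<p$, with the lattice point $(i,j)$.

\begin{Lemma}
\label{lem:orders}
The set $\Lambda$ is either $\{0,1,\ldots,p-2,p\}$ or
$\{0,p,\ldots,(p-2)p,1\}$.
\end{Lemma}

\begin{proof}
The first step is the $p$-adic criterion for order sequences, as in \cite{SV}.
Write $\oplus$ for the group law on $M$. Then $F_\ell(s \oplus t)$ is a unit
times $\sum_i s^iF_{\ell_i}(t)$ for some $\ell_i \in V^*$. If $F_\ell$ has order
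$\nu$ then the leading form of this function is a multiple of $(s+t)^\nu$. So
$\nu-i \in \Lambda$ whenever $\binom{\nu}{i} \ne 0$ in $K$. By Lucas's theorem
$\Lambda$ is closed under decreasing either co-ordinate, that is, it is a Young
diagram.

Since $a \in V_-$, the eigenspaces of $\iota$ on $V^*$ give $m+1$ odd and $m$
even elements of $\Lambda$. So $\Lambda$ is not a single row or column. The
products $F_\ell F_{\ell'}$ span a space of dimension $\rank(\res_a) \le 2p$. So
the sum of lattice sets $\Lambda+\Lambda$ has at most $2p$ points in $[0,p)^2$.

Let the rows of $\Lambda$ have lengths $l_0 \ge \ldots \ge l_k$, where
$k \ge 1$. Transposing if necessary we assume $l_0 \ge k+1$. Then $l_0 \ge 3$ and
$2k<p$. For $1 \le j \le k$, row $j$ of $\Lambda+\Lambda$ has at least
$l_0+l_j-1$ points in the square, and row $k+j$ has at least $l_j$. Adding the
contribution of row $0$ we obtain
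\[ \min(p,2l_0-1) + k(l_0-1) + 2(p-l_0) \le 2p. \]
If $2l_0-1 \le p$ then $k(l_0-1) \le 1$, which is false. Otherwise the inequality
gives $l_0 \ge p-1$. So the rows have lengths $p-1$ and $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boundary}(ii) for supersingular $E$]
Suppose that $\Lambda = \{0,\ldots,p-2,p\}$. We choose a basis of $V^*$ giving
functions $F_\nu = t^\nu + \ldots$ for $\nu \in \Lambda$. Over $K[[z]]$ the
functions $z^{-\nu}F_\nu(zt)$ map $\Spec K[[z]][t]/(t^{p^2})$ to $\PP^{p-1}$. The
generic fibre is projectively equivalent to the orbit of $a$. The closed fibre is
a divisor of degree $p^2$, supported at a smooth point of the cuspidal curve
$C_0$ parametrised by $(1:t:\ldots:t^{p-2}:t^p)$. It imposes $2p$ conditions on
quadrics, and the generic fibre imposes at most $2p$. So both impose exactly
$2p$, and the quadrics through the family reduce to the quadrics through $C_0$.

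By Lemma~\ref{lem:flat}(ii) the scheme $C_a$ degenerates flatly to $C_0$. It is
therefore an integral curve of degree $p$ and arithmetic genus one. Its singular
subscheme is $M$-stable, and has length at most $2$ since $p \ge 5$. This
subscheme cannot span $\PP(V)$, and so is empty. Hence $a \in Y$.

In the other case of Lemma~\ref{lem:orders} just two elements of $\Lambda$ are
less than $p$. So the orbit of $a$ under the kernel of Frobenius
$\alpha_p \subset M$ spans an $\alpha_p$-stable subspace $V_2 \subset V$ of
dimension $2$. For any $C \in Y(K)$ the bundle $\OO_C(1)$ is the Frobenius
pullback of a bundle of degree $1$. So $\alpha_p$ acts linearly on $V^*$ with a
one-dimensional space of invariants, that is, by a single nilpotent Jordan block.
The subspace $V_2$ is therefore independent of $a$. It is spanned by $a$ and
$\tau'(0)a$, which lie in opposite eigenspaces of $\iota$. So $a$ is the unique
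point of $\PP(V_2 \cap V_-)$.
\end{proof}

\subsection{Formulae for $X_E(n)$ and $X_E^-(n)$}
\label{sec:short}

\begin{proof}[Proof of Theorem~\ref{thm:direct}]
We apply Theorem~\ref{thm:boundary}(i) in Case A. The elements $f$ of $V_-$ are
the functionals that kill $1,x,\ldots,x^m$, and we use the co-ordinates
$u_k = f(x^ky)$. For $w = (\alpha,\beta)$ put
$w^* = (\alpha \circ [-1],-\beta \circ [-1])$. From the definition of $\Psi$ we
have
\begin{align*}
\Psi(w,w')(P,-Q) &= \Psi(w',w)(P,Q), \\
\Psi(w,w')(Q,P) &= (-1)^m\Psi(w,w'^*)(P,Q).
\end{align*}
By the first identity $N(f) = (f \otimes f) \circ \Psi$ is an alternating form on
$W$. By the second its kernel contains the eigenspace $w^* = -(-1)^mw$. The other
eigenspace has basis $w_0,w_2,\ldots,w_{m+1}$, and there $N(f)$ has matrix
$\Omega$. Since $\Omega$ is nowhere zero, its $3 \times 3$ minors and its
$4 \times 4$ Pfaffians define the same scheme. The coefficients lie in $\Z[a,b]$
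because the only denominators in the addition law are powers of the monic
polynomial $x_1-x_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reverse}]
We apply Theorem~\ref{thm:boundary}(i) in Case B with $G=(n)$. The elements of
$V_-$ are the functions $f=yq(x)$. Put $s=x(P)$ and $t=x(Q)$. By the addition law
the roots of $A(s,t,x)$ are $x(P \pm Q)$, and
\[ J(s,t) = -(s-t)^3y(P+Q)y(P-Q). \]
Therefore $\sum B_{ij}s^it^j = -(s-t)^nf(P+Q)f(P-Q)$. So $N(f)$ is $-B$ bordered
by zeros.
\end{proof}

\section{Examples}
\label{sec:ex}

\begin{Example}
For $n=5$, Theorem~\ref{thm:reverse} says that the $6 \times 6$ matrix $B$ has
rank at most $4$ for every $q$. If $E$ is $y^2=x^3+x$ and $q=1$ then
$\sum B_{ij}s^it^j = (s-t)^2J(s,t)$. Separating the even and odd indices splits
$B$ into the blocks
\[ \begin{pmatrix} 0 & -1 & -1 \\ -1 & 4 & 1 \\ -1 & 1 & -2 \end{pmatrix}
\quad \text{ and } \quad
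\begin{pmatrix} 2 & -1 & 1 \\ -1 & -4 & 1 \\ 1 & 1 & 0 \end{pmatrix}, \]
each of which has rank $2$.
\end{Example}

\begin{Example}
Let $E$ be the supersingular curve $y^2=x^3+x$ over ${\mathbb F}_7$. The reduction
of $N(f)$ to $\Omega$ in Section~\ref{sec:short} only requires $2$ to be
invertible. So $Y_E^1(7)$ is open in the quartic~\eqref{HKquartic}, which now
factors as
\[ \big(x^2+3z(y-z)\big)\big(x^2+3y(y-z)\big). \]
The two conics meet only at $(0:1:1)$. By Theorem~\ref{thm:boundary}(ii) at most
one point is missing from $Y_E^1(7)$. This scheme is affine, since its moduli
problem is rigid and relatively affine \cite[Section 4.7]{KM}. So the missing
point lies on both conics, and $Y_E^1(7)$ is the disjoint union of two affine
lines.
\end{Example}

\end{document}
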